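\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Short proofs of the degree and clustering formulas\\
for sparse random intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bloznelis [\textit{Ann. Appl. Probab.} \textbf{23} (2013) 1254--1289] found the
limiting degree distribution of a sparse active random intersection graph and
expressed in its terms the clustering coefficient of a vertex of degree $k$. We
derive both results from one first moment count and bounded convergence. The
proof covers every intersection threshold $s$, and it shows that the second
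moment assumption of the original clustering theorem can be dropped. We also
give short proofs of the other theorems of that paper, including those on the
passive graph.
\end{abstract}

\section{Introduction}

In many real networks, the neighborhoods of high degree vertices are less dense
than those of low degree vertices \cite{Foudalis,RB}. Bloznelis \cite{B} proved
that random intersection graphs reproduce this effect. In the active graph,
each of $n$ vertices receives a random set of attributes, and two vertices are
joined if they have $s$ or more attributes in common. His main result says that
the degree has a mixed Poisson limit $\{p_k\}$, and that two neighbors of a
vertex of degree $k$ are adjacent with limiting probability proportional to
$p_{k-1}/(kp_k)$. For a power law this is of order $k^{-1}$.

We give a short proof of this result, stated below as Theorems~\ref{T1}
and~\ref{T4}. It has two steps. First, we reveal the attribute set of one
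vertex and nothing else. The clustering coefficient at degree $k$ is then
exactly the ratio of the expectations of two random variables with values in
$[0,1]$. Both are explicit functions of the conditional probability $q$ of an
edge and the conditional probability $t$ of a triangle, so it is enough to find
the limit in distribution of $(nq,n^2t)$. Second, we find this limit by
replacing the indicators of an edge and of a triangle by numbers of shared
$s$-sets, whose expectations are immediate.

The argument needs no Poisson approximation inequality, no law of large numbers
and no branching process. It also needs no second moment, which confirms a
suggestion made at the end of Section~2.3 of \cite{B}. For $s=1$, the
sufficiency of a first moment already follows from the local limit theorem of
Kurauskas \cite{K}. We compare the proofs in Section~\ref{sec-compare}.

Sections~\ref{sec-active} and~\ref{sec-passive} state the results for the
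active and the passive graph. Each of our seven theorems contains the theorem
of \cite{B} with the same number. Section~\ref{sec-proofs} gives the proofs,
which use no earlier result on random graphs.

All limits are taken as $m\to\infty$, where $m$ is the number of attributes.
The other parameters may depend on $m$, and $n\to\infty$. We write
$\Rightarrow$ for convergence in distribution, $o_P(1)$ for a sequence tending
to zero in probability, $\I_{\mathcal A}$ for the indicator of an event
$\mathcal A$, and $(x)_2=x(x-1)$.

\section{Active intersection graph}\label{sec-active}

Let $W$ be a set of size $m$, let $1\le s\le m$, and let $P$ be a probability
distribution on $\{0,\dots,m\}$. Let $D_1,\dots,D_n$ be independent random
subsets of $W$ such that $X_i=|D_i|$ has distribution $P$ and $D_i$ is uniform
given its size. The active graph $G_s(n,m,P)$ has vertices $v_1,\dots,v_n$,
with $v_i\sim v_j$ if $|D_i\cap D_j|\ge s$. The model is due to Godehardt and
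Jaworski \cite{GJ} and extends that of \cite{KSS}.

As in \cite{B}, a subset of $W$ of size $s$ is called a \emph{joint}. Put
\[
M=\binom ms,\qquad \beta_m=\frac Mn,\qquad Y_i=\binom{X_i}{s},\qquad
Z_i=\beta_m^{-1/2}Y_i,\qquad \mu_m=\E Z_1,
\]
and let $d$ be the degree of $v_1$.

\subsection{Degree distribution}

\begin{tm}\label{T1}
Assume that
\begin{itemize}
\item[\rm(i)] $Z_1\Rightarrow Z$ for some random variable $Z$;
\item[\rm(ii)] $\mu_m\to\mu:=\E Z<\infty$;
\item[\rm(iii)] $sn^{-1/s}\to0$.
\end{itemize}
Then, for every $k\ge0$,
\begin{equation}\label{pk}
\PP(d=k)\to p_k:=\frac1{k!}\,\E\bigl((\mu Z)^ke^{-\mu Z}\bigr).
\end{equation}
The same conclusion holds with \textup{(iii)} replaced by
\begin{itemize}
\item[\rm(iii$'$)] $(s!/n)^{1/s}\,n^{-1}\sum_{j=2}^n(Z_1Z_j)^{1+1/s}=o_P(1)$.
\end{itemize}
\end{tm}

Condition (iii) is automatic for bounded $s$. For unbounded $s$, the theorem in
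\cite{B} assumes (iii$'$) and two further growth conditions, which we do not
need. The case $s=1$ goes back to \cite{Stark,JKS,DK,B08}.

The next statement allows the sizes to have different distributions. In
\cite{B} it is the route to Theorem~\ref{T1}; here nothing else depends on it.

\begin{tm}\label{T2}
Allow $X_1,\dots,X_n$ to have different distributions, and put
$\lambda_j=Y_1Y_j/M$. Assume that
\begin{itemize}
\item[\rm(iv)] $\sum_{j=2}^n\lambda_j\Rightarrow\Lambda$ for some random
variable $\Lambda$;
\item[\rm(v)] $\sum_{j=2}^n\lambda_j^2=o_P(1)$;
\item[\rm(vi)] $\sum_{j=2}^n\lambda_j(X_1-s)(X_j-s)/(m-s)=o_P(1)$, where
$0/0=0$.
\end{itemize}
Then $\PP(d=k)\to\E(\Lambda^ke^{-\Lambda})/k!$ for every $k\ge0$.
\end{tm}

In \cite{B}, the denominator in (vi) is $m-X_1$. That condition implies ours,
since $\lambda_j=0$ unless $X_1,X_j\ge s$.

\subsection{Clustering coefficient}

The results on clustering concern the range where
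\begin{equation}\label{beta}
\beta_m\to\beta\in(0,\infty).
\end{equation}
The clustering coefficient is
$\alpha=\PP(v_2\sim v_3\mid v_1\sim v_2,\ v_1\sim v_3)$.

\begin{tm}\label{T3}
Assume \textup{(i)--(iii)} and \eqref{beta}. If
\begin{itemize}
\item[\rm(ii$'$)] $\E Z_1^2\to\E Z^2\in(0,\infty)$,
\end{itemize}
then $\alpha\to\beta^{-1/2}\,\E Z/\E Z^2$. If $\E Z^2=\infty$, then
$\alpha\to0$.
\end{tm}

Deijfen and Kets \cite{DK} had computed a nonvanishing clustering coefficient
for $s=1$ and mixed binomial $P$. For $s=1$ and infinite variance, Bloznelis
and Kurauskas \cite{BK} showed that the empirical clustering coefficient
vanishes. Like them, we treat small and large attribute sets separately in
that case.

\subsection{Clustering coefficient and degree}

The main theorem describes
\[
\alpha^{[k]}=\PP(v_2\sim v_3\mid v_1\sim v_2,\ v_1\sim v_3,\ d=k).
\]

\begin{tm}\label{T4}
Assume \textup{(i)--(iii)}, \eqref{beta} and $\mu>0$. Then, for every $k\ge2$,
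\begin{equation}\label{main}
\alpha^{[k]}\to\frac1k\,\frac{\mu}{\sqrt\beta}\,\frac{p_{k-1}}{p_k}.
\end{equation}
\end{tm}

The hypotheses in \cite{B} are $s=O(1)$, (i), (ii$'$) and \eqref{beta}. They
imply ours, because a sequence with bounded second moments is uniformly
integrable. When $p_k\sim ck^{-\gamma}$, the limit in \eqref{main} is
asymptotic to $\mu\beta^{-1/2}k^{-1}$ as $k\to\infty$. Condition (ii$'$)
confines this conclusion to $\gamma>3$, whereas Theorem~\ref{T4} allows
$\gamma>2$. For $s\ge2$ we know of no earlier proof without (ii$'$).

\subsection{Concluding remarks}\label{sec-compare}

The proof of \eqref{main} in \cite{B} conditions on $D_1$ and on all the sizes
$X_2,\dots,X_n$. The degree becomes a sum of indicators with unequal means,
which is handled by Le Cam's inequality and a law of large numbers. The
probabilities of a triangle and of a two-edge path are found from
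hypergeometric estimates. These approximations are combined by a truncation
argument with nine remainder terms, several of which are bounded using the
second moment. In our proof, the exact formula \eqref{exact} removes the first
and last of these stages, and the pointwise inequalities \eqref{pointwise}
replace the middle one.

Kurauskas \cite{K} proves that, for $s=1$, the graph converges locally to a
random tree of cliques built from a two-type branching process. The clustering
coefficient at degree $k$ is determined by this limit. His theorem gives much
more, since it describes neighborhoods of every radius, but it does not cover
$s\ge2$. The direct argument below estimates only events involving three sets.

Several of our ingredients are known. Writing the clustering at degree $k$ as
an average over a latent variable of the vertex is the method of Bogu\~n\'a and
Pastor-Satorras \cite{BPS}. Bianchi, De Nicol\`o and Michielan
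\cite[Section~3.2]{BDM} condition in the same way on the groups of one vertex
in a geometric intersection graph. The informal discussion in Section~2.3 of
\cite{B} already notes that the degree is conditionally binomial and that a
typical triangle comes from a single joint. Our bound \eqref{edge} is a variant
of Lemma~6 of \cite{B}, and our exceptional events resemble those in the proof
of Lemma~2 there. What we add is the short estimate \eqref{triangle}, and the
observation that the boundedness in \eqref{exact} makes any further error
analysis unnecessary.

\section{Passive intersection graph}\label{sec-passive}

The passive graph $G_1^*(n,m,P)$ is built from the same sets $D_1,\dots,D_n$.
Its vertex set is $W=\{w_1,\dots,w_m\}$, and two vertices are adjacent if some
$D_i$ contains both \cite{GJ}. In this section $d$ is the degree of $w_1$. We
assume that $m/n\to\beta\in(0,\infty)$ and that
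\begin{itemize}
\item[(vii)] $X_1\Rightarrow Z$ for some random variable $Z$;
\item[(viii)] $\E X_1\to\E Z<\infty$.
\end{itemize}
Let $\Lambda,\tilde Z_1,\tilde Z_2,\dots$ be independent, where $\Lambda$ is
Poisson with mean $\beta^{-1}\E Z$ and
$\PP(\tilde Z_i=j)=(j+1)\PP(Z=j+1)/\E Z$ for $j\ge0$. Put
\[
d_*=\sum_{i=1}^\Lambda\tilde Z_i,\qquad
d_{2*}=\sum_{i=1}^\Lambda(\tilde Z_i)_2 .
\]
If $\E Z=0$, both sums are taken to be zero.

\subsection{Degree distribution}

\begin{tm}\label{P1}
Under the assumptions of this section, $d\Rightarrow d_*$. The number
$L=\sum_{i:\,w_1\in D_i}(X_i-1)$ of links at $w_1$ has the same limit.
\end{tm}

Poisson limits for this degree were studied in \cite{JS}. The compound Poisson
limit of $d$ is proved in \cite{B} under a moment condition of order $4/3$.
That a first moment suffices is known from \cite{K} and \cite{BL}.

\subsection{Clustering coefficient and degree}

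Define $\alpha^*$ and $\alpha^{*[k]}$ as $\alpha$ and $\alpha^{[k]}$, with
$w_1,w_2,w_3$ in place of $v_1,v_2,v_3$.

\begin{tm}\label{P2}
In addition to the assumptions of this section, let
$\E X_1^2\to\E Z^2<\infty$. If $\PP(Z\ge2)>0$ and $\E X_1^3\to\E Z^3<\infty$,
then
\[
\alpha^*\to\frac{\E(d_*)_2-(\E d_*)^2}{\E(d_*)_2}.
\]
If $\E Z^3=\infty$, then $\alpha^*\to1$.
\end{tm}

\begin{tm}\label{P3}
Under the assumptions of this section, for every $k\ge2$ with $\PP(d_*=k)>0$,
\[
\alpha^{*[k]}\to\frac{\E(d_{2*}\mid d_*=k)}{k(k-1)}.
\]
\end{tm}

In \cite{B}, Theorem~\ref{P2} is deduced from a formula of \cite{GJR}, which we
do not use, and Theorem~\ref{P3} requires convergence of third moments. The
first moment version of Theorem~\ref{P3} also follows from \cite{K}.

\section{Proofs}\label{sec-proofs}

After a standard lemma and a counting lemma, we prove Theorems~\ref{T1}
and~\ref{T4} together. The remaining theorems follow afterwards.

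\subsection{General lemmas}

\begin{lem}\label{ui}
Let $\xi_m\ge0$ be integrable random variables with $\xi_m\Rightarrow\xi$.
\begin{itemize}
\item[\rm(a)] $\E\xi\le\liminf\E\xi_m$.
\item[\rm(b)] $\{\xi_m\}$ is uniformly integrable if and only if
$\E\xi_m\to\E\xi<\infty$.
\item[\rm(c)] In that case $\E(\xi_m\rho_m)\to0$ whenever $0\le\rho_m\le1$ and
$\rho_m=o_P(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) are Theorems 3.4--3.6 of \cite{Bill}. For (c), use
$\E(\xi_m\rho_m)\le K\E\rho_m+\E(\xi_m\I_{\{\xi_m>K\}})$, and let $m\to\infty$
and then $K\to\infty$.
\end{proof}

Let $\mathcal T$ be the event that $v_1,v_2,v_3$ form a triangle in the active
graph. Write $\tilde\PP$ and $\tilde\E$ for probability and expectation given
$D_1,X_2,X_3$, and put
\[
\rho=\min\Bigl\{1,\ \frac1m\sum_{i=1}^3X_i^2\,\I_{\{X_i\ge s\}}\Bigr\}.
\]

\begin{lem}\label{count}
For all values of the parameters,
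\begin{gather}
0\le Z_1Z_2-n\tilde\PP(v_1\sim v_2)\le\rho\,Z_1Z_2,\label{edge}\\
\bigl|n^2\tilde\PP(\mathcal T)-\beta_m^{-1/2}Z_1Z_2Z_3\bigr|
\le\rho\,Z_1^2Z_2Z_3.\label{triangle}
\end{gather}
\end{lem}

\begin{proof}
Let $N_2$, $N_3$ and $N_{23}$ be the numbers of joints in $D_1\cap D_2$,
$D_1\cap D_3$ and $D_1\cap D_2\cap D_3$. Each of the $Y_1$ joints of $D_1$ lies
in $D_i$ with probability $Y_i/M$, for $i=2,3$, and $D_2,D_3$ are independent.
Hence
\begin{equation}\label{means}
n\tilde\E N_2=Z_1Z_2,\qquad
n^2\tilde\E N_{23}=\beta_m^{-1/2}Z_1Z_2Z_3,\qquad
n^2\tilde\E(N_2N_3)=Z_1^2Z_2Z_3.
\end{equation}
Consider the events $\mathcal B_i=\{|D_1\cap D_i|>s\}$ and
$\mathcal B=\mathcal B_2\cup\mathcal B_3\cup\{D_2\cap D_3\not\subseteq D_1\}$.
We claim that
\begin{equation}\label{pointwise}
0\le N_2-\I_{\{v_1\sim v_2\}}\le N_2\I_{\mathcal B_2},\qquad
|N_{23}-\I_{\mathcal T}|\le N_2N_3\I_{\mathcal B}.
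\end{equation}
The first relation holds because $v_1\sim v_2$ means $N_2\ge1$, while $N_2\le1$
outside $\mathcal B_2$. For the second, note that $N_{23}$ and
$\I_{\mathcal T}$ always lie in $[0,N_2N_3]$. Outside $\mathcal B$ they are
equal, since then $D_2\cap D_3=D_1\cap D_2\cap D_3$ and this set has at most
$s$ elements.

Let $J\subseteq D_1$ be a joint with $\tilde\PP(J\subseteq D_2)>0$; in
particular $X_1,X_2\ge s$. Given $J\subseteq D_2$, each element of
$W\setminus J$ lies in $D_2$ with probability $(X_2-s)/(m-s)\le X_2/m$. By the
union bound,
\begin{equation}\label{extra}
\tilde\PP(\mathcal B_2\mid J\subseteq D_2)
\le\frac{(X_1-s)(X_2-s)}{m-s}\le\frac{X_1X_2}{m},
\end{equation}
where $0/0=0$. Let also $J'\subseteq D_1$ be a joint with
$\tilde\PP(J'\subseteq D_3)>0$. Given $J\subseteq D_2$ and $J'\subseteq D_3$,
the sets $D_2,D_3$ are still independent, so each element outside $D_1$ lies in
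both with probability at most $X_2X_3/m^2$. Thus
\[
\tilde\PP(\mathcal B\mid J\subseteq D_2,\ J'\subseteq D_3)
\le\frac{X_1X_2+X_1X_3+X_2X_3}{m}.
\]
Both conditional probabilities are therefore at most $\rho$. Summing over $J$,
and over pairs $(J,J')$, we get
\[
\tilde\E(N_2\I_{\mathcal B_2})\le\rho\,\tilde\E N_2,\qquad
\tilde\E(N_2N_3\I_{\mathcal B})\le\rho\,\tilde\E(N_2N_3).
\]
Now take $\tilde\E$ in \eqref{pointwise} and use \eqref{means}.
\end{proof}

\subsection{Active graph}

Put
\[
q=\PP(v_1\sim v_2\mid D_1),\qquad t=\PP(\mathcal T\mid D_1).
\]
Given $D_1$, the events $\{v_1\sim v_j\}$, $2\le j\le n$, are independent, each
with probability $q$. Together with \eqref{edge}, this gives
\begin{equation}\label{dominate}
t\le q^2,\qquad nq\le\mu_mZ_1.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T4}]
Assume (i)--(iii); the variant (iii$'$) is treated after this proof. Statements
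about $t$ and $\alpha^{[k]}$ are made under the hypotheses of Theorem~\ref{T4}.

\emph{Step 1: exact formulas.} Given $D_1$, the degree is $\Bin(n-1,q)$. Hence
\[
\PP(d=k)=\E U,\qquad U=\binom{n-1}{k}q^k(1-q)^{n-1-k}.
\]
The condition in the definition of $\alpha^{[k]}$ says that $v_1$ is adjacent
to $v_2$, to $v_3$, and to exactly $k-2$ of $v_4,\dots,v_n$. Conditioning on
$D_1$ and cancelling the factor $\binom{n-3}{k-2}$, we obtain
\begin{equation}\label{exact}
\alpha^{[k]}
=\frac{\E\bigl(t\,q^{k-2}(1-q)^{n-1-k}\bigr)}{\E\bigl(q^{k}(1-q)^{n-1-k}\bigr)}
=\frac{\E U'}{\E U},\qquad
U'=\binom{n-1}{k}t\,q^{k-2}(1-q)^{n-1-k}.
\end{equation}
Since $t\le q^2$, we have $0\le U'\le U\le1$.

\emph{Step 2: the limits of $nq$ and $n^2t$.} If $X_i\ge s$, the usual bounds
on binomial coefficients give
$(X_i/s)^{2s}\le Y_i^2=Z_i^2M/n\le Z_i^2(em/s)^s/n$. Taking $s$th roots,
\[
X_i^2/m\le e\,sn^{-1/s}(1+Z_i^2).
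\]
So $\rho=o_P(1)$, by (i) and (iii). Averaging \eqref{edge} and \eqref{triangle}
over $X_2,X_3$ yields
\[
|nq-\mu_mZ_1|\le Z_1\E(\rho Z_2\mid D_1),\qquad
|n^2t-\beta_m^{-1/2}\mu_m^2Z_1|\le Z_1^2\,\E(\rho Z_2Z_3\mid D_1).
\]
By (i), (ii) and independence, $Z_2$ and $Z_2Z_3$ converge in distribution, and
their means converge to the finite means of the limits. Lemma~\ref{ui}(c) gives
$\E(\rho Z_2)\to0$ and $\E(\rho Z_2Z_3)\to0$. The two conditional expectations
are thus $o_P(1)$. Since $Z_1$ is tight,
\begin{equation}\label{limits}
nq=\mu Z_1+o_P(1),\qquad n^2t=\beta^{-1/2}\mu^2Z_1+o_P(1).
\end{equation}

\emph{Step 3: bounded convergence.} We have
$\binom{n-1}{k}n^{-k}(1-x/n)^{n-1-k}\to e^{-x}/k!$ uniformly for $x$ in bounded
sets. Therefore \eqref{limits} and (i) imply
\[
U\Rightarrow\frac{(\mu Z)^ke^{-\mu Z}}{k!},\qquad
U'\Rightarrow\frac{\mu}{k\sqrt\beta}\,\frac{(\mu Z)^{k-1}e^{-\mu Z}}{(k-1)!}.
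\]
As $U$ and $U'$ lie in $[0,1]$, we get $\E U\to p_k$ and
$\E U'\to\mu p_{k-1}/(k\sqrt\beta)$. The first limit is \eqref{pk}. If $\mu>0$,
then $p_k>0$, so $\alpha^{[k]}$ is defined for large $m$, and \eqref{exact}
gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} under \textup{(iii$'$)}]
If $\mu=0$, then $\E d\le\mu_m^2\to0$ by \eqref{dominate}, and \eqref{pk}
holds. If $\mu>0$, we show that (iii) holds. Choose $\delta\in(0,1)$ with
$\PP(Z>\delta)>2\delta$. By (i), $\PP(Z_1>\delta)>2\delta$ for large $m$.
Consider the event that $Z_1>\delta$ and at least $\delta n$ of $Z_2,\dots,Z_n$
exceed $\delta$. By independence and Chebyshev's inequality, it has probability
at least $\delta$ for large $m$. On this event the left side of (iii$'$) is at
least $\delta^5(s!/n)^{1/s}\ge\delta^5e^{-1}sn^{-1/s}$. Hence
$sn^{-1/s}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
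We follow the outline in \cite{B}, with generating functions in place of
Fourier transforms. Given $D_1$ and all the sizes, $d$ is a sum of independent
indicators, with means $q_2,\dots,q_n$, say. Relations \eqref{pointwise} and
\eqref{extra} do not involve the distributions of the sizes, and summing over
joints as before gives
$0\le\lambda_j-q_j\le\lambda_j(X_1-s)(X_j-s)/(m-s)$. For $0\le u\le1$, all
factors in the next display lie in $[0,1]$, so
\[
\Bigl|\prod_{j=2}^n(1-uq_j)-\prod_{j=2}^ne^{-u\lambda_j}\Bigr|
\le\sum_{j=2}^n\bigl|1-uq_j-e^{-u\lambda_j}\bigr|
\le\sum_{j=2}^n(\lambda_j-q_j+\lambda_j^2)=o_P(1).
\]
By (iv) and bounded convergence, $\E(1-u)^d\to\E e^{-u\Lambda}$. The continuity
theorem for generating functions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We have $\alpha=\E(n^2t)/\E(nq)^2$, and $\mu>0$ in both cases of the theorem.
Under (ii$'$), the variables $n^2t\le(nq)^2\le\mu_m^2Z_1^2$ are uniformly
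integrable, by Lemma~\ref{ui}(b). Then \eqref{limits} gives
$\alpha\to\beta^{-1/2}\mu^3/(\mu^2\E Z^2)$, as claimed.

Let $\E Z^2=\infty$. Then $\E(nq)^2\to\infty$, by \eqref{limits} and
Lemma~\ref{ui}(a). For $K>0$, put
\[
q_K=\PP(v_1\sim v_2,\ Z_2>K\mid D_1),\qquad
\varepsilon_K=\sup_m\E(Z_2\I_{\{Z_2>K\}}).
\]
By \eqref{edge}, $nq_K\le\varepsilon_KZ_1$. On the other hand,
$N_2\le Y_2\I_{\{v_1\sim v_2\}}$, so $\tilde\PP(v_1\sim v_2)\ge Y_1/M$ whenever
$Y_2>0$. Hence, for large $m$,
\[
nq\ge\beta_m^{-1/2}\PP(Z_2>0)Z_1\ge cZ_1,\qquad
c=\tfrac12\beta^{-1/2}\PP(Z>0)>0,
\]
and so $q_K\le\varepsilon_Kq/c$. Either one of $Z_1,Z_2,Z_3$ is at most $K$, or
both $Z_2$ and $Z_3$ exceed $K$. By symmetry,
$\PP(\mathcal T)\le3\E(q^2\I_{\{Z_1\le K\}})+\E q_K^2$. Using \eqref{dominate},
we obtain
\[
\alpha\le\frac{3\mu_m^2K^2}{\E(nq)^2}+\frac{\varepsilon_K^2}{c^2}.
\]
Thus $\limsup\alpha\le\varepsilon_K^2/c^2$. By Lemma~\ref{ui}(b),
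$\varepsilon_K\to0$ as $K\to\infty$.
\end{proof}

\begin{remark}
For $\E Z^2=\infty$, the argument in \cite{B} goes through the bound
$\PP(\mathcal T)=O(n^{-2})$. We avoid this bound because it can fail under the
hypotheses of the theorem. Take $s=1$, $n=m$ and $X_1=\min\{Z,m\}$, where $Z$
is integer valued with $\PP(Z\ge j)=j^{-5/4}$ for $j\ge1$. Two independent
uniform sets of sizes at least $2\sqrt m$ are disjoint with probability at most
$e^{-4}$. So $\PP(\mathcal T)\ge(1-3e^{-4})\PP(X_1\ge2\sqrt m)^3$, and the
right side is of order $n^{-15/8}$.
\end{remark}

\subsection{Passive graph}

Let $\Delta$ be the number of ordered pairs of adjacent neighbors of $w_1$. By
symmetry among $w_2,\dots,w_m$,
\begin{equation}\label{pexact}
\alpha^*=\frac{\E\Delta}{\E(d)_2},\qquad
\alpha^{*[k]}=\frac{\E(\Delta\I_{\{d=k\}})}{(k)_2\,\PP(d=k)}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{P1} and~\ref{P3}]
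We show that
\begin{equation}\label{joint}
(L,d,\Delta)\Rightarrow(d_*,d_*,d_{2*}).
\end{equation}
This contains Theorem~\ref{P1}. It also gives Theorem~\ref{P3}, by
\eqref{pexact} and the bound $\Delta\I_{\{d=k\}}\le(k)_2$.

Let $S=\{i:w_1\in D_i\}$ and $H=\sum_{i\in S}(X_i-1)_2$. The size of $S$ is
$\Bin(n,\E X_1/m)$, so $|S|\Rightarrow\Lambda$. If $\E Z=0$, then
$\PP(S=\varnothing)\to1$ and \eqref{joint} holds. Let $\E Z>0$. Given $S$, the
variables $X_i-1$, $i\in S$, are independent, and each equals $j$ with
probability
\[
(j+1)\PP(X_1=j+1)/\E X_1\to\PP(\tilde Z_1=j).
\]
Hence $(L,H)\Rightarrow(d_*,d_{2*})$. In particular, $L$ is tight.

We have $(d,\Delta)=(L,H)$ unless one of two events occurs. The first is that
two of the sets $D_i\setminus\{w_1\}$, $i\in S$, intersect. Given $S$ and their
sizes, these sets are independent and uniform in $W\setminus\{w_1\}$, so the
conditional probability is at most $L^2/(m-1)=o_P(1)$.

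The second is that some $D_i$ with $i\notin S$ contains two neighbors of $w_1$.
Condition on $S$ and on the sets indexed by $S$. This fixes the neighbors, of
which there are at most $L$, and each remaining set has the law of $D_1$ given
$w_1\notin D_1$. The conditional probability is therefore at most
\[
L^2\,\frac{n\,\E X_1^2/m^2}{1-\E X_1/m}=o_P(1).
\]
Here we used $\E(X_1\cdot X_1/m)\to0$, which follows from Lemma~\ref{ui}(c). By
bounded convergence, both events have probability $o(1)$. This proves
\eqref{joint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{P2}]
The variables $\ell_i=(X_i-1)\I_{\{w_1\in D_i\}}$ are independent and
identically distributed, and their sum is $L$. We have
\[
n\E\ell_1^r=\frac nm\,\E\bigl(X_1(X_1-1)^r\bigr)\to\E\Lambda\,\E\tilde Z_1^r
\]
for $r=1$, and also for $r=2$ if $\E X_1^3\to\E Z^3<\infty$. In the latter case
$\E L^2=n\E\ell_1^2+(n)_2(\E\ell_1)^2\to\E d_*^2$. By Lemma~\ref{ui}(b), the
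variables $\Delta\le(d)_2\le L^2$ are uniformly integrable. Since
$\PP(Z\ge2)>0$ implies $\E(d_*)_2>0$, relations \eqref{pexact} and
\eqref{joint} give $\alpha^*\to\E d_{2*}/\E(d_*)_2$. This is the stated limit,
because
\[
\E(d_*)_2-\E d_{2*}=\E(\Lambda)_2\,(\E\tilde Z_1)^2=(\E d_*)^2.
\]

If $\E Z^3=\infty$, then $\E(d_*)_2\ge\E d_{2*}=\infty$, and $\E(d)_2\to\infty$
by Lemma~\ref{ui}(a). Two nonadjacent neighbors of $w_1$ are joined to $w_1$ by
different sets, so
\[
0\le\E(d)_2-\E\Delta\le\sum_{i\ne j}\E(\ell_i\ell_j)\le(n\E\ell_1)^2=O(1).
\]
Hence $\alpha^*\to1$.
\end{proof}

\end{document}
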